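\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hh}{\check h}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\large\bf Witten's Invariants of 3-Manifolds with Positive Betti Number\\
at Prime Values of $K$ and Hasse Invariants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At a prime value of $K$, Witten's invariant of a rational homology sphere is congruent to the trivial connection contribution. We extend this congruence to closed oriented 3-manifolds of arbitrary Betti number. The integrand of the trivial connection contribution defines a series with coefficients in a finite dimensional de Rham cohomology space. We prove that the expansion of the invariant at prime $K$ is the image of this series under an explicit linear functional modulo $K$. For a rational homology sphere the space is a line and the functional is given by a Legendre symbol, which explains the known congruence. The space is also a line if the Betti number is 2 or 3 and Lescop's invariant is not zero, and we obtain an analog of Ohtsuki's series for these manifolds. In general the functional carries arithmetic information of a new kind: we construct manifolds whose invariants compute Frobenius traces of elliptic curves.
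\end{abstract}

\section{Introduction}

Witten's $SU(2)$ invariant of a closed oriented 3-manifold $M$ was introduced in \cite{Wi} as a path integral. N.~Reshetikhin and V.~Turaev \cite{RT} defined it as a finite sum over the colorings of a surgery link. We study its $SO(3)$ part $Z'(M;k)$, isolated by R.~Kirby and P.~Melvin \cite{KM}, when $K=k+2$ is an odd prime. Throughout the paper
\begin{equation}
q=e^{2\pi i/K},\qquad x=q-1,\qquad n=\frac{K-3}{2}.
\end{equation}

Let $M$ be obtained by surgery on a framed $N$-component link $L\subset S^3$, whose linking matrix $Q$ has signature $\sigma$. Let $J_\alpha(L;q)$ be the colored Jones polynomial of the framed link. The colors $\alpha_j$ are dimensions of representations, and the zero-framed unknot has the value $(q^{\alpha/2}-q^{-\alpha/2})/(q^{1/2}-q^{-1/2})$. For odd colors $J_\alpha\in\ZZ[q^{\pm1}]$. We set
\begin{equation}\label{tau}
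\tau_K(M)=\frac{q^{3\sigma/4}}{G_K^N}\,S,\qquad
S=\sum_{\alpha_j\in\{1,3,\dots,2K-1\}}J_\alpha(L;q)\prod_{j=1}^Nq^{\alpha_j/2},\qquad
G_K=\sum_{a=0}^{K-1}q^{a^2},
\end{equation}
where fractions in the exponents are read modulo $K$. At this root of unity $J_\alpha$ changes sign under $\alpha_j\to2K-\alpha_j$. Hence (\ref{tau}) is the usual surgery formula for $Z'(M;k)$, up to a fourth root of unity which will play no role.

Let $\ZZ_{(K)}$ be the ring of $K$-integral rational numbers. The ring $\ZZ_{(K)}[q]$ is a discrete valuation ring with uniformizer $x$, and $K$ has valuation $K-1$. We write $O(x^c)$ for an element of valuation at least $c$. The valuation of $\tau_K(M)$ is the \emph{cyclotomic order} $o_K(M)$. It is convenient to use a second uniformizer
\begin{equation}\label{hh}
\hh=\sum_{i=1}^{K-2}\frac{(-1)^{i-1}}{i}x^i,\qquad
q^s=\sum_{i=0}^{K-2}\frac{(s\hh)^i}{i!}+O(x^{K-1})\quad(s\in\ZZ_{(K)}).
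\end{equation}

For rational homology spheres the expansion of $\tau_K(M)$ in $\hh$ is well understood.

\begin{theorem}[H.~Murakami \cite{Mu}, T.~Ohtsuki \cite{Oh1}]\label{old}
Let $H=|H_1(M,\ZZ)|$ be finite. There is a series $\lambda(M;h)\in1+h\QQ[[h]]$ such that for all primes $K>H$
\begin{equation}\label{oht}
\tau_K(M)=\pm\frac1H\left(\frac HK\right)\lambda(M;\hh)+O\big(x^{(K-1)/2}\big),
\end{equation}
where the series is truncated below the error term.
\end{theorem}

L.~Rozansky \cite{Ro1} identified $\lambda(M;h)$ with the trivial connection contribution to Witten's invariant, obtained by replacing the sums over colors with Gaussian integrals. His proof compares the two surgery formulas directly. He closed the paper by asking for a conceptual reason for their agreement, and suggested that it should come from number theory. The congruence was later refined to $K$-adic convergence \cite{Ro3} and to the unified invariants of \cite{Ha2,BBL}. These results are all restricted to rational homology spheres.

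If the Betti number $b=b_1(M)$ is positive, then the trivial connection is a degenerate critical point and the integrals are no longer Gaussian. T.~Cochran and P.~Melvin \cite{CM} proved that $o_K(M)\ge b(K-3)/6$, and P.~Gilmer and G.~Masbaum \cite{GM} bounded $o_K(M)$ in terms of the cut number. For $b=1$, Ohtsuki \cite{Oh2} found an arithmetic expansion in terms of series attached to the roots of the Alexander polynomial; see also the recent lift of the colored Jones polynomial in \cite{GW}. For $b\ge2$ we know of no analog of Theorem~\ref{old}. The LMO invariant \cite{LMO} does not supply one, since it is determined by Lescop's invariant \cite{Les} for $b=2,3$ and vanishes for $b>3$ (see \cite{BH} and the references there).

We need some notation in order to state our results. Let $\mathfrak s=sl_2(\QQ)$, with the scalar product $u\cdot v=\frac12\operatorname{tr}(uv)$ and the corresponding Laplacian $\Delta$. The average of a homogeneous polynomial $f$ of degree $2m$ over the sphere $u\cdot u=\alpha^2$ is
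\begin{equation}\label{av}
\langle f\rangle_\alpha=\frac{\alpha^{2m}}{(2m+1)!}\,\Delta^mf,
\end{equation}
and polynomials of odd degree have zero average. We will use $N$ variables $u=(u_1,\dots,u_N)\in\mathfrak s^N$ and write $\Delta^m=\Delta_1^{m_1}\cdots\Delta_N^{m_N}$. Invariance and equivariance refer to the diagonal adjoint action. Our topological input is the following known formula.

\begin{proposition}[Reshetikhin's formula]\label{resh}
For every framed link $L$ there is a series
\begin{equation}\label{F}
F(u;h)=\sum_{l\ge0}\ \sum_{d\in\ZZ_{\ge0}^N}h^{|d|+l-1}F_{d,l}(u)
\qquad\text{such that}\qquad
J_\alpha(L;e^h)=\alpha_1\cdots\alpha_N\,\langle e^{F}\rangle_\alpha .
\end{equation}
Here $F_{d,l}$ is an invariant polynomial of multidegree $d$ with rational coefficients. We have $F_{0,1}=0$ and $F_{d,0}=0$ for $|d|<2$, while
$\sum_{|d|=2}F_{d,0}=\frac14\sum_{i,j}Q_{ij}\,u_i\cdot u_j$.
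\end{proposition}

The formula was derived in \cite{Ro2} from the path integral. It follows rigorously from the properties of the Kontsevich integral \cite{LM,BLT}. Present $L$ as the closure of a string link. The Kontsevich integral is group-like and remains so after inverse wheeling, so it is the exponential of a sum of connected uni-trivalent diagrams. A connected diagram with $|d|$ legs and $l$ loops has degree $|d|+l-1$. The $sl_2$ weight system turns these diagrams into the polynomials $F_{d,l}$, and Kirillov's character formula turns traces into spherical averages. The tree terms $F_{d,0}$ encode Milnor's invariants of $L$ \cite{HM}. We fix one such $F$.

We call rational weights $0<w_j<1$ \emph{admissible} if $w\cdot d\ge1$ whenever $F_{d,0}\ne0$. For admissible weights we define the \emph{potential}
\begin{equation}
W(u)=\sum_{w\cdot d=1}F_{d,0}(u).
\end{equation}
Admissible weights always exist. By handle slides we may arrange that $Q=Q'\oplus0$, with $Q'$ nondegenerate and the zero block of size $b$. Then the weights $\frac12$ on the first block and $\frac13$ on the second are admissible. In this case $W$ is the sum of the quadratic form $Q'$ and a cubic form given by the triple cup product of $M$.

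The substitution $u_j\to h^{w_j-1}u_j$ turns the factor $h^{|d|+l-1}$ of (\ref{F}) into $h^{w\cdot d+l-1}$. This exponent vanishes on the terms of $W$ and is positive on all other terms. Therefore the equation
\begin{equation}\label{A}
\left[e^{3\sigma h/4}\,e^{F(u;h)}\prod_{j=1}^N\frac{\sinh(h|u_j|/2)}{h|u_j|/2}\right]_{u_j\to h^{w_j-1}u_j}
=e^{W(u)}\sum_{e\ge0}A_e(u)\,h^e
\end{equation}
defines invariant polynomials $A_e$, with $A_0=1$. The exponents $e$ are rational numbers with a common denominator. The bracket in (\ref{A}) is the integrand of the trivial connection contribution. Under an integral sign, a total derivative does not matter, so we introduce the space
\begin{equation}\label{H}
\cH=\frac{\{\text{invariant polynomials on }\mathfrak s^N\}}
{\operatorname{span}\{\dv_jX+X\cdot\partial_jW\}},
\end{equation}
where $1\le j\le N$ and $X:\mathfrak s^N\to\mathfrak s$ runs over equivariant polynomial maps. We also introduce the series and the functional
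\begin{equation}\label{phi}
\Lambda(h)=\sum_{e\ge0}[A_e]\,h^e,\qquad
\varphi_K(f)=\left(\frac{(n+1)!}{2}\right)^{N}\big(\Delta_1^n\cdots\Delta_N^n(fe^W)\big)(0).
\end{equation}
The series $\Lambda$ has coefficients in $\cH$ and does not depend on $K$. The functional $\varphi_K$ depends on the link only through $W$.

\begin{theorem}\label{main}
Let $M$ be a closed oriented 3-manifold. Choose a surgery link and admissible weights, and put $\nu=\frac{K-3}{2}\sum_j(1-2w_j)$.

(a) The space $\cH$ is finite dimensional. For every invariant polynomial $f$, the number $\varphi_K(f)$ is $K$-integral for all large primes $K$. If $[f]=0$ in $\cH$, it is divisible by $K$ for all large primes $K$.

(b) For every $e_0$ and all sufficiently large primes $K$,
\begin{equation}\label{cong}
\tau_K(M)=\sum_{e<e_0}\varphi_K(A_e)\,\hh^{\nu+e}+O(x^{\nu+e_0}).
\end{equation}
Only the terms with $\nu+e\in\ZZ$ can be non-zero.
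\end{theorem}

Choose a basis $[f_1],\dots,[f_r]$ of $\cH$ consisting of weighted homogeneous polynomials, and write $\Lambda=\sum_i\lambda^{(i)}(h)[f_i]$. The theorem then says that, to any fixed order and for large $K$,
\begin{equation}\label{fin}
\tau_K(M)\equiv\sum_{i=1}^r\varphi_K(f_i)\,\hh^{\nu}\,\lambda^{(i)}(\hh).
\end{equation}
Thus finitely many fixed series with rational coefficients govern the expansions at all large primes. In particular $o_K(M)\ge\nu$, and the weights $\frac12,\frac13$ give the bound of \cite{CM} for large $K$. For a rational homology sphere $\cH$ is a line, and (\ref{fin}) is the congruence (\ref{oht}). The same happens in two new cases.

\begin{theorem}\label{two}
Let $b_1(M)$ be 2 or 3, and suppose that Lescop's invariant of $M$ is not zero. There are unique rational numbers $\lambda_0(M)=1,\lambda_1(M),\lambda_2(M),\dots$ such that for every $i_0$ and all sufficiently large primes $K$
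\begin{equation}\label{new}
\tau_K(M)=\varepsilon_K\,\hh^{(K-3)/2}\Big(\sum_{i<i_0}\lambda_i(M)\,\hh^i+O(x^{i_0})\Big),
\qquad\varepsilon_K\in\ZZ_{(K)}^\times .
\end{equation}
These numbers are topological invariants of $M$.
\end{theorem}

In general the numbers $\varphi_K(f_i)$ are far from being Legendre symbols. For an elliptic curve $E$ over $\QQ$, put $a_K(E)=K+1-\#E(\mathbb F_K)$.

\begin{theorem}\label{ell}
Let $E$ be an elliptic curve $y^2=t^3+\beta t^2+\gamma t$ with $\beta,\gamma\in\ZZ$ and $\beta\ne0$. There is a closed 3-manifold $M$ with $H_1(M,\ZZ)=\ZZ^2$ such that for all large primes $K\equiv3\pmod4$
\begin{equation}
\tau_K(M)=\varepsilon_K\,a_K(E)\,x^{3(K-3)/4}+O\big(x^{3(K-3)/4+1}\big),
\end{equation}
where the unit $\varepsilon_K\in\ZZ_{(K)}^\times$ depends only on $K$ and $\beta$.
\end{theorem}

As a consequence, the cyclotomic order of a fixed manifold can jump on an infinite set of primes of density zero (Corollary~\ref{ss}).

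Two older ideas enter the proof. One is that a suitable Taylor coefficient modulo a prime behaves like an integral over a cycle. It goes back to Yu.~Manin's work on Hasse invariants \cite{Ma} and was developed by V.~Schechtman and A.~Varchenko \cite{SV}. The other is the use of the congruence $-2n\equiv3\pmod K$, which underlies the relation between quantum invariants and the negative dimensional integration of \cite{LMO,Oh3}.

In Section~2 we show that $\varphi_K$ obeys Stokes' formula modulo $K$ and prove part (a) of Theorem~\ref{main}. In Section~3 we evaluate the sum over colors and prove part (b). Section~4 treats the cases in which $\cH$ is a line. Section~5 contains the proof of Theorem~\ref{ell} and a higher dimensional version of it. In Section~6 we return to Rozansky's question and list what remains open.

\section{Gaussian Moments and Divisibility by $K$}

The polynomial $fe^W$, cut off in the degrees that enter (\ref{phi}), contains powers $W^k/k!$ with $k$ possibly larger than $K$. We must first check that this produces no denominators.

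\begin{lemma}\label{wick}
Let $f$ be an invariant polynomial, and suppose that $f$ and $W$ have $K$-integral coefficients. If $m_j<K$ for all $j$, then $\Delta^m(fe^W)(0)$ is $K$-integral. If in addition $m_j>n$ for some $j$, then this number is divisible by $K$.
\end{lemma}

Split $W$ into multihomogeneous parts $W_i$. It is enough to consider a polynomial
\[
P=f\prod_i\frac{W_i^{k_i}}{k_i!}
\]
of multidegree $2m$, with $f$ multihomogeneous. Draw each factor as a vertex with ordered legs, giving it one leg of color $j$ for each unit of its degree in $u_j$. The vertex carries a tensor with $K$-integral entries. By Wick's formula,
\begin{equation}\label{wk}
\Delta^mP=\Big(\prod_j2^{m_j}m_j!\Big)\frac1{\prod_ik_i!}\sum_\pi v(\pi).
\end{equation}
Here $\pi$ runs over the ways of joining legs of equal color in pairs, and $v(\pi)\in\ZZ_{(K)}$ is the corresponding contraction of tensors.

The group $\prod_iS_{k_i}$ permutes identical vertices. It acts on the pairings and preserves $v(\pi)$. Suppose that an element of order $K$ preserves $\pi$. There are only $m_j<K$ edges of color $j$, so this element fixes every edge. Its order is odd, so it fixes every leg, and hence every vertex. This is impossible. All stabilizers therefore have order prime to $K$. Collecting the sum (\ref{wk}) by orbits, we find that $\Delta^mP$ is $K$-integral.

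Now suppose that $m_1>n$. The polynomial $\Delta_2^{m_2}\cdots\Delta_N^{m_N}P$ depends only on $u_1$ and is invariant, so it equals $c\,(u_1\cdot u_1)^{m_1}$. The constant $c$ is its value at $u_1=\operatorname{diag}(1,-1)$. It is given by Wick's formula in which the legs of color 1 are left unpaired and are contracted with this vector.

An element of order $K$ in a stabilizer fixes, as before, every vertex that has a leg of another color. A part $W_i$ which depends only on $u_1$ has degree at least 2, so $k_i\le m_1<K$, and the element fixes those vertices too. Hence $c$ is $K$-integral. Finally $\Delta^mP=c\,(2m_1+1)!$, and $2m_1+1\ge K$. The lemma follows.

The second assertion of the lemma is a form of Stokes' formula.

\begin{lemma}\label{stokes}
If $W$ and an equivariant polynomial map $X$ have $K$-integral coefficients, then
\begin{equation}
\varphi_K(\dv_jX+X\cdot\partial_jW)\equiv0\pmod K .
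\end{equation}
\end{lemma}

For any vector-valued polynomial $Y$ we have $\Delta_j(u_j\cdot Y)=u_j\cdot\Delta_jY+2\dv_jY$. By iteration,
\[
\Delta_j^{n+1}(u_j\cdot Y)\big|_{u_j=0}=2(n+1)\,\Delta_j^n\dv_jY\big|_{u_j=0}.
\]
Take $Y=Xe^W$, so that $\dv_jY=(\dv_jX+X\cdot\partial_jW)e^W$. Apply $\Delta_i^n$ for all $i\ne j$ and set $u=0$. The left side is divisible by $K$, by Lemma~\ref{wick} with $f=u_j\cdot X$. The factor $2(n+1)=K-1$ is a unit, so we obtain the required congruence.

Both proofs remain valid if the coefficients lie in $\ZZ_{(K)}[s]$, where $s$ is an indeterminate.

We can now prove Theorem~\ref{main}(a). The module $\QQ[u]e^W$ over the Weyl algebra is holonomic. By Bernstein's theorem \cite{Be}, its quotient by the images of all partial derivatives,
\begin{equation}\label{Hbar}
\overline\cH=\QQ[u]\Big/\sum_{a=1}^{3N}(\partial_a+\partial_aW)\,\QQ[u],
\end{equation}
is finite dimensional. Projection onto invariants identifies $\cH$ with the invariant part of $\overline\cH$, so $\cH$ is finite dimensional. A polynomial $f$ with $[f]=0$ is a finite sum of expressions $\dv_jX+X\cdot\partial_jW$. Only finitely many primes divide the denominators of $f$, $W$ and these $X$. Lemmas~\ref{wick} and \ref{stokes} apply to all other odd primes.

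\section{Sums over Colors and Integrals}

We fix $e_0$. In this section ``bounded'' means bounded independently of $K$, and $K$ is taken large compared with all bounded quantities.

Expand $e^F$, after the substitution $u_j\to h^{w_j-1}u_j$, as $e^W\sum_eB_eh^e$. Equations (\ref{av}) and (\ref{F}) give
\begin{equation}\label{Jexp}
J_\alpha(L;e^h)=\sum_{m,e}c(m,e)\,h^{t(m,e)}\prod_{j=1}^N\frac{\alpha_j^{2m_j+1}}{(2m_j+1)!},
\end{equation}
where
\[
c(m,e)=\Delta^m(B_ee^W)(0),\qquad t(m,e)=e+\sum_j2m_j(1-w_j).
\]
The coefficient $c(m,e)$ vanishes unless $t(m,e)$ is an integer.

We will see that the sum over $\alpha_j$ raises the order of a term by at least $\max(0,K-2-2m_j)$. Accordingly, put
\[
\eta(m,e)=t(m,e)+\sum_j\max(0,K-2-2m_j),\qquad
\eta_0=\sum_j\big(2n(1-w_j)+1\big).
\]
Then
\begin{equation}\label{eta}
\eta(m,e)-\eta_0=e+\sum_{m_j\le n}2w_j(n-m_j)+\sum_{m_j>n}\big(2(1-w_j)(m_j-n)-1\big).
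\end{equation}
We call the pair $(m,e)$ \emph{relevant} if $\eta(m,e)<\eta_0+e_0$. Since $0<w_j<1$, equation (\ref{eta}) shows that for relevant pairs the numbers $e$, $|m_j-n|$ and $|t(m,e)-\eta_0|$ are bounded. In particular only finitely many polynomials $B_e$ occur, and Lemma~\ref{wick} applies to the relevant coefficients $c(m,e)$.

\begin{proposition}\label{trunc}
For large $K$, the sum $S$ of eq.~(\ref{tau}) satisfies
\begin{equation}\label{Str}
S=\sum_{\substack{(m,e)\ \mathrm{relevant}\\ m_1,\dots,m_N\le n}}c(m,e)\,\hh^{t(m,e)}
\prod_{j=1}^N\Big(\sum_{\alpha}q^{\alpha/2}\frac{\alpha^{2m_j+1}}{(2m_j+1)!}\Big)+O(x^{\eta_0+e_0}),
\end{equation}
where $\alpha$ runs over $1,3,\dots,2K-1$.
\end{proposition}

The difficulty is that we have no control of the denominators in the terms of (\ref{Jexp}) which are not relevant. As in \cite{Ro1}, we avoid them by passing to binomial coefficients. Put $\alpha_j=2a_j+1$ with $0\le a_j\le K-1$. Newton's interpolation formula gives
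\begin{equation}\label{newt}
J_\alpha=\sum_{0\le r_j\le K-1}D_r(q)\prod_j\binom{a_j}{r_j},\qquad
S=q^{N/2}\sum_rD_r(q)\prod_j\ell(r_j).
\end{equation}
Here $D_r\in\ZZ[q^{\pm1}]$ is the $r$-th finite difference of $J_\alpha$ at $a=0$, and $\ell(r)=\sum_{a=0}^{K-1}\binom ar q^a$.

Modulo $K$ we have the polynomial identity $\sum_{a=0}^{K-1}q^a\equiv(q-1)^{K-1}$. Applying the operator $\frac{q^r}{r!}\frac{d^r}{dq^r}$ to it, we see that
\[
\ell(r)=O(x^{K-1-r}).
\]
Therefore we need to know $D_r$ only up to $O(x^{T(r)})$, where
\[
T(r)=\eta_0+e_0-\sum_j(K-1-r_j).
\]

The Taylor series of $D_r$ in $x$ has integer coefficients, and we may read them from (\ref{Jexp}):
\begin{equation}\label{Dr}
D_r(e^h)=\sum_{m,e}c(m,e)\,h^{t(m,e)}\prod_j\delta(r_j,2m_j+1).
\end{equation}
Here $\delta(r,s)$ is the $r$-th finite difference of $(2a+1)^s/s!$ at $a=0$. It equals the coefficient of $z^s$ in $e^z(e^{2z}-1)^r$, and it vanishes for $s<r$.

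Consider a non-zero term of (\ref{Dr}) with $t(m,e)<T(r)$. It has $r_j\le\min(2m_j+1,K-1)$, so
\[
\eta(m,e)\le t(m,e)+\sum_j(K-1-r_j)<\eta_0+e_0 .
\]
The term is thus relevant. It follows that $K-1-r_j$, $\ 2m_j+1-r_j$ and $T(r)-t(m,e)$ are bounded. Now all its factors are $K$-integral:

\begin{itemize}
\item $c(m,e)$ is $K$-integral by Lemma~\ref{wick}.
\item $\delta(r,s)$ is $2^r$ times the value at $r$ of a rational polynomial which depends only on $s-r$. This difference is bounded.
\item We need only a bounded number of terms of $\big(\log(1+x)/x\big)^{t(m,e)}$. They are $K$-integral and agree with those of $(\hh/x)^{t(m,e)}$.
\end{itemize}

We conclude that, at the root of unity,
\begin{equation}\label{Dr2}
D_r(q)=\sum_{t(m,e)<T(r)}c(m,e)\,\hh^{t(m,e)}\prod_j\delta(r_j,2m_j+1)+O(x^{T(r)}).
\end{equation}

If some $m_j>n$, then $c(m,e)$ is divisible by $K$ by Lemma~\ref{wick}. Since $K=O(x^{K-1})$, such a term is absorbed by the error. In the remaining terms $2m_j+1\le K-2$, so $\delta(r_j,2m_j+1)$ is $K$-integral for every $r_j$. We may therefore extend the sum in (\ref{Dr2}) to all relevant pairs with $m_j\le n$, because the added terms are $O(x^{T(r)})$. The range of summation no longer depends on $r$. Substituting into (\ref{newt}) and undoing the interpolation, we obtain (\ref{Str}).

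It remains to evaluate the sums in (\ref{Str}). The odd numbers $1,3,\dots,2K-1$ represent all residues modulo $K$. For $i>0$, the sum $\sum_\alpha\alpha^i$ is congruent to $-1$ if $K-1$ divides $i$, and to $0$ otherwise. By Wilson's theorem, $s!\,(K-1-s)!\equiv1\pmod K$ for odd $s$. Hence (\ref{hh}) gives, for $m\le n$,
\begin{equation}\label{pow}
\sum_\alpha q^{\alpha/2}\frac{\alpha^{2m+1}}{(2m+1)!}=-\Big(\frac\hh2\Big)^{2(n-m)+1}+O(x^{K-1}).
\end{equation}
In the same way,
\begin{equation}\label{gs}
G_K=-\frac{\hh^{n+1}}{(n+1)!}+O(x^{K-1}).
\end{equation}

Next we bring all the terms of (\ref{Str}) to the same degree $2n$. Let $P$ be homogeneous of degree $2(n-i)$ in one variable $u$. The polynomials $P$ and $(u\cdot u)^iP$ have equal averages over the unit sphere, so by (\ref{av})
\begin{equation}\label{lift}
\Delta^n\big((u\cdot u)^iP\big)=\frac{(2n+1)!}{(2n-2i+1)!}\,\Delta^{n-i}P,\qquad
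\frac{(2n+1)!}{(2n-2i+1)!}\equiv(2i+1)!\pmod K .
\end{equation}
Setting $i_j=n-m_j$, we find
\[
c(m,e)\equiv\Delta_1^n\cdots\Delta_N^n\Big(B_e\,e^W\prod_j\frac{(u_j\cdot u_j)^{i_j}}{(2i_j+1)!}\Big)(0)\pmod K .
\]
By (\ref{pow}) and (\ref{eta}), this number enters $S$ with the factor
\[
\Big(-\frac12\Big)^N\,\hh^{\eta_0+e}\prod_j4^{-i_j}\hh^{2w_ji_j}.
\]
The series $\sum_ih^{2w_ji}(u_j\cdot u_j/4)^i/(2i+1)!$ is exactly the hyperbolic sine factor of (\ref{A}) after the substitution. By (\ref{hh}), the factor $q^{3\sigma/4}$ supplies $e^{3\sigma h/4}$. Thus
\[
q^{3\sigma/4}S=\Big(-\frac12\Big)^N\sum_{e<e_0}\hh^{\eta_0+e}\,\Delta_1^n\cdots\Delta_N^n(A_ee^W)(0)+O(x^{\eta_0+e_0}).
\]
Divide by $G_K^N$, using (\ref{gs}) and the identity $\eta_0-N(n+1)=\nu$. The result is eq.~(\ref{cong}).

Finally, give $u_j$ the weight $w_j$. Every monomial of $A_e$ has weight congruent to $e$ modulo $\ZZ$, and $W$ has weight 1. Therefore $\varphi_K(A_e)=0$ unless $2n\sum_jw_j-e\in\ZZ$, that is, unless $\nu+e\in\ZZ$. The proof of Theorem~\ref{main} is complete.

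The relations in (\ref{H}) also preserve the weight modulo $\ZZ$. Hence the non-zero terms of (\ref{fin}) have integer exponents, and (\ref{fin}) follows from parts (a) and (b).

\section{Ohtsuki's Series for Betti Numbers 0, 2 and 3}

Let $Q=Q'\oplus0$. We give the weight $\frac12$ to the variables $u_i$ of the first block. For $b=3$ we call the remaining variables $u,v,z$ and give them the weight $\frac13$. For $b=2$ we call them $u,v$ and give them the weight $\frac14$.

These weights are admissible. For $b=2$ this is because the quadratic terms involving $u,v$ vanish, and there is no cubic tree in two variables. The potential has the form
\begin{align*}
b=0:\quad&W=\tfrac14\textstyle\sum Q'_{ij}\,u_i\cdot u_j,\\
b=2:\quad&W=\tfrac14\textstyle\sum Q'_{ij}\,u_i\cdot u_j+\sum c_i\,u_i\cdot[u,v]+c'\,[u,v]\cdot[u,v],\\
b=3:\quad&W=\tfrac14\textstyle\sum Q'_{ij}\,u_i\cdot u_j+c\,u\cdot[v,z].
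\end{align*}
We have $\nu=0$ in the first case and $\nu=n$ in the other two.

Apply a sequence of substitutions $u_i\to u_i+sX$ with $s\in\QQ$, where $X=u_j$ ($j\ne i$) or, if $b=2$, $X=[u,v]$. They bring $W$ to the form
\begin{equation}\label{nf}
W=\sum_i\frac{p_i}4\,u_i\cdot u_i+cV,\qquad\prod_ip_i=\det Q'.
\end{equation}
Here $V=[u,v]\cdot[u,v]$ for $b=2$, $V=u\cdot[v,z]$ for $b=3$, and the last term is absent for $b=0$.

For $b=3$ the coefficient $c$ is a non-zero multiple of the triple cup product. For $b=2$ it is a non-zero multiple of the self-linking number of the curve in which two surfaces generating $H_2(M)$ intersect. In both cases $c\ne0$ if and only if Lescop's invariant is not zero \cite{HM,Les,BH}. This is the only way in which the hypothesis of Theorem~\ref{two} is used.

\begin{lemma}\label{shift}
For large $K$, the substitutions above do not change $\varphi_K(1)$ modulo $K$.
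\end{lemma}

Let $W_s$ be the potential after one substitution, with $s$ regarded as an indeterminate. The corresponding number $\varphi_K(1)$ is a polynomial in $s$ with $K$-integral coefficients. Each power of $s$ comes with a factor $X$. This factor contains a fixed variable whose total degree must be $2n$, so the polynomial has degree at most $2n<K$. Its derivative is $\varphi_K(X\cdot\partial_iW_s)$. Since $\dv_iX=0$, the derivative vanishes modulo $K$ by Lemma~\ref{stokes}. Hence the polynomial is constant modulo $K$, as claimed.

For the potential (\ref{nf}), $\varphi_K(1)$ is a product over the blocks of variables. Note that $(2n+1)!\equiv1\pmod K$. The block of $u_i$ contributes
\begin{equation}\label{leg}
\frac{(n+1)!}2\cdot\frac{(2n+1)!}{n!}\Big(\frac{p_i}4\Big)^n\equiv-p_i^{\,n}\equiv-\frac1{p_i}\left(\frac{p_i}K\right)\pmod K .
\end{equation}
For the block of $V$ we use the average of a power of the sine of the angle between two unit vectors:
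\begin{equation}\label{sin}
\langle\sin^{2k}\theta\rangle=\frac{4^k\,k!^2}{(2k+1)!}.
\end{equation}
It is a unit of $\ZZ_{(K)}$ for $k\le n$. For $b=2$ the block contributes a unit times $c^n\langle\sin^{2n}\theta\rangle/n!$. For $b=3$ it contributes a unit times $c^{2n}\langle\sin^{2n}\theta\rangle/(2n+1)!$. Consequently, if $b=0$ or $c\ne0$, then $\varphi_K(1)$ is a unit for all large $K$.

\begin{lemma}\label{line}
Suppose that $b=0$ or $c\ne0$. Then $\cH$ is a line spanned by $[1]$, and a polynomial of non-integer weight has zero class.
\end{lemma}

The substitutions are equivariant, preserve weights and have Jacobian 1. We may therefore assume that $W$ is given by (\ref{nf}). The space $\overline\cH$ of eq.~(\ref{Hbar}) is then a tensor product over the blocks. In a quadratic block, integration by parts reduces an even monomial to a constant and an odd monomial to zero.

In the block of $V$, linear vector fields which preserve $V$ and the volume act by zero on $\overline\cH$. These fields include the Lie algebra $sl_2\oplus so_3$ for $b=2$ and $sl_3\oplus sl_3$ for $b=3$. Every polynomial is thus equivalent to its projection onto the invariants of this Lie algebra. In both cases the invariants are the polynomials in $V$. The Euler vector field multiplied by $V^k$ gives the relation
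\[
(3b+k\deg V)\,[V^k]+c\deg V\,[V^{k+1}]=0 .
\]
So $\overline\cH$ is spanned by $[1]$, and only integer weights contribute. The class $[1]$ is not zero, by Theorem~\ref{main}(a), because $\varphi_K(1)$ is a unit for large $K$. This establishes the lemma.

It follows that $\Lambda=\lambda(h)\,[1]$ with $\lambda\in1+h\QQ[[h]]$. Equation (\ref{fin}) becomes (\ref{new}), with $\varepsilon_K=\varphi_K(1)$. The invariant $\tau_K(M)$ determines $\varepsilon_K$ modulo $K$, and then it determines $\lambda_i$ modulo $K$ for all large $K$. A rational number is determined by its residues at infinitely many primes. Hence the $\lambda_i$ are unique and depend only on $M$. This proves Theorem~\ref{two}.

For $b=0$ the same argument, together with (\ref{leg}), gives (\ref{oht}) to any fixed order, directly from an arbitrary surgery link. In this case $\lambda(h)$ is the formal Gaussian average of $\sum_eA_eh^e$, which is the trivial connection contribution.

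The invariants of Theorem~\ref{two} are not contained in the LMO invariant. Indeed, taking a connected sum with an integral homology sphere does not change Lescop's invariant of $M$. Since $\tau_K$ is multiplicative, it multiplies $\sum_i\lambda_i(M)h^i$ by the Ohtsuki series of the homology sphere.

\section{Elliptic Curves and Hasse Invariants}

We now construct links with prescribed potentials. Over $\mathbb C$ we identify $\mathfrak s$ with Euclidean 3-space, so that the bracket is a multiple of the vector product. Put $Z_j=u_j\cdot u_j$.

\begin{lemma}\label{real}
Let $P(Z_1,\dots,Z_N)$ be a form of degree $s$ with integer coefficients. There is a zero-framed link with vanishing linking numbers for which the weights $w_j=1/(2s+4)$ are admissible and
\begin{equation}\label{WP}
W=\kappa\,|u_1\times u_2|^2\,P(Z_1,\dots,Z_N).
\end{equation}
The constant $\kappa\in\QQ^\times$ depends only on $s$.
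\end{lemma}

We use the identity
\[
(z\cdot z)(u\times v)=(z\times u)\times(z\times v)-z\times\big(z\times(u\times v)\big).
\]
Its right side is again a sum of vector products, so it can be iterated. It shows that $P\cdot(u_1\times u_2)$ is an integer combination of iterated vector products. Hence $|u_1\times u_2|^2P$ is the value of an integer combination $T$ of tree diagrams with $2s+4$ legs.

For any such $T$, surgery on tree claspers turns the trivial string link into a string link whose Kontsevich integral is $1+T+(\text{terms of higher degree})$ \cite{Ha1,HM}. Closing the string link and wheeling change only the diagrams with loops. The tree terms of $F$ therefore start with a fixed non-zero multiple of the value of $T$, and the lemma follows.

Let $M$ be the result of surgery on this link. Then $H_1(M,\ZZ)=\ZZ^N$. Suppose that $k=nN/(s+2)$ is an integer and that $k\le n$. Only the term $W^k/k!$ contributes to $\varphi_K(1)$, and $\nu=nN-k$. Write $|u_1\times u_2|^2=Z_1Z_2\sin^2\theta$. Equations (\ref{av}) and (\ref{sin}) give
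\begin{equation}\label{coef}
\varphi_K(1)=\varepsilon\cdot\big(\text{the coefficient of }Z_1^{n-k}Z_2^{n-k}Z_3^n\cdots Z_N^n\text{ in }P^k\big).
\end{equation}
For large $K$ the factor $\varepsilon$ is a unit, and it depends only on $K$, $N$ and $s$. By Theorem~\ref{main},
\begin{equation}\label{lead}
\tau_K(M)=\varphi_K(1)\,x^\nu+O(x^{\nu+1}).
\end{equation}

To prove Theorem~\ref{ell}, take $N=2$ and
\[
P=(Z_1+aZ_2)(Z_1+a'Z_2),\qquad a=-4\gamma,\qquad a'=\beta^2-4\gamma .
\]
For $K\equiv3\pmod4$ the number $k=n/2=(K-3)/4$ is an integer, and $\nu=3(K-3)/4$. The coefficient in (\ref{coef}) is
\[
C=\sum_{j=0}^k\binom kj^2a^j\,a'^{\,k-j}=\sum_{j=0}^k\binom kj\binom{k+j}j\,a^j(a'-a)^{k-j}.
\]
These are two standard expressions for a Legendre polynomial. Since $k\equiv-\frac34\pmod K$, we obtain
\begin{equation}\label{C}
C\equiv\sum_{j=0}^k\frac{(1/4)_j\,(3/4)_j}{j!^2}\,(4\gamma)^j\beta^{2k-2j}\pmod K,
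\end{equation}
where $(c)_j=c(c+1)\cdots(c+j-1)$.

On the other hand, $a_K(E)$ is congruent to the Hasse invariant of $E$. This is the coefficient of $t^{K-1}$ in $(t^3+\beta t^2+\gamma t)^{(K-1)/2}$. We have $(K-1)/2=2k+1\equiv-\frac12\pmod K$, and so
\begin{align*}
a_K(E)&\equiv\sum_{j=0}^k\binom{2k+1}{2j}\binom{2j}j\gamma^j\beta^{2k+1-2j}\\
&\equiv\sum_{j=0}^k\frac{(1/2)_{2j}}{j!^2}\,\gamma^j\beta^{2k+1-2j}\pmod K .
\end{align*}
Since $(1/2)_{2j}=4^j(1/4)_j(3/4)_j$, comparison with (\ref{C}) gives $a_K(E)\equiv\beta C$. (Congruences of this kind between Legendre polynomials and Hasse invariants are known; see \cite{Su}.) Theorem~\ref{ell} now follows from (\ref{coef}) and (\ref{lead}).

\begin{corollary}\label{ss}
There is a closed 3-manifold $M$ with the following property. For large primes $K\equiv3\pmod4$ we have $o_K(M)\ge3(K-3)/4$, and the inequality is strict on an infinite set of primes of density zero.
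\end{corollary}

Take the curve $y^2=t(t-1)(t+3)$. By Theorem~\ref{ell}, for large $K$ the inequality is strict exactly when $E$ is supersingular at $K$. All points of order 2 on $E$ are rational, so $4$ divides $\#E(\mathbb F_K)$. Every large supersingular prime is therefore congruent to 3 modulo 4. There are infinitely many supersingular primes, by a theorem of N.~Elkies \cite{El}. The $j$-invariant $35152/9$ is not an integer, so $E$ has no complex multiplication. By a theorem of J.-P.~Serre \cite{Se}, its supersingular primes have density zero.

In particular, the cyclotomic order of this manifold cannot be described by congruence conditions on $K$, nor by the splitting of $K$ in a number field.

The same construction works in any dimension.

\begin{proposition}
Let $P$ be a form of degree $s$ in $s$ variables with integer coefficients, and let $C_K$ be the coefficient of the $n$-th power of the product of the variables in $P^n$. There is a closed 3-manifold $M$ with $H_1(M,\ZZ)=\ZZ^{s+2}$ such that for all large primes $K$
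\[
\tau_K(M)=\varepsilon_K\,C_K\,x^{(s+1)n}+O\big(x^{(s+1)n+1}\big),\qquad\varepsilon_K\in\ZZ_{(K)}^\times .
\]
\end{proposition}

To see this, apply Lemma~\ref{real} with $N=s+2$ to the form $P(Z_3,\dots,Z_N)$. Then $k=n$, and the claim is contained in (\ref{coef}) and (\ref{lead}).

\section{Discussion}

Theorem~\ref{main} gives an answer to the question raised at the end of \cite{Ro1}. Replace the sums in (\ref{tau}) by integrals and put $h=2\pi i/K$. By (\ref{F}), the integral over $\alpha_j$ combines with the spherical average into an integral over $u_j\in\mathbb R^3$. After the substitution used in (\ref{A}), the trivial connection contribution takes the form
\[
\mathrm{const}\cdot h^{-\frac32\sum_j(1-2w_j)}\sum_eh^e\int A_e\,e^W\,du .
\]
Any regularization of these integrals which annihilates total derivatives is a linear functional on $\cH$. The invariant at prime $K$ is given by another functional, $\varphi_K$, applied to the same series $\Lambda$. Even the exponents in front agree modulo $K$, since $n\equiv-\frac32$.

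For a rational homology sphere $\cH$ is a line, so the two functionals have to be proportional. This is the reason for the congruence of \cite{Ro1}. The Legendre symbol in (\ref{oht}) is the simplest value that $\varphi_K(1)$ can take, and the Frobenius traces of Theorem~\ref{ell} are the next ones.

We should also say what has not been proved.

\begin{itemize}
\item Theorem~\ref{main} holds for every closed manifold, but if $\varphi_K$ annihilates $\Lambda$ it gives only a lower bound on $o_K(M)$. This happens for $b=1$, where the expansion of \cite{Oh2} is governed by the Alexander polynomial, and for connected sums of copies of $S^1\times S^2$. A description of the true leading term for every $M$ would have to involve the whole family of abelian flat connections, and not only the trivial one.

\item We fix the order $e_0$ and then let $K$ grow. For rational homology spheres the range in Theorem~\ref{old} grows linearly with $K$. To obtain such a range in general, one needs a bound on the denominators which appear in the reduction of $A_e$ to a basis of $\cH$.

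\item We have shown that $\Lambda$ is a topological invariant only in the cases of Section~4. In general it is defined from a surgery link and a choice of weights.

\item The integral above is used only formally, and none of our theorems depends on it. We do not claim that for $b>0$ it is a term of the actual large $K$ asymptotics of Witten's invariant. See \cite{AHL} for recent results on those asymptotics.
\end{itemize}

Finally, Lemma~\ref{wick} reflects the fact that modulo $K$ the symmetric algebra of the adjoint representation effectively ends in degree $K-3$. The functional $\varphi_K$ picks out this top degree, much as a Berezin integral does. We expect that there is a similar functional for every simple Lie algebra.

\end{document}
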